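# Fair Allocation of Items with Diminishing Returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fair allocation of indivisible items among agents with monotone submodular valuations. The best known guarantees in this setting date from 2023, and are $10/27\approx0.370$ of the maximin share (MMS) for equal entitlements and $1/3$ of the anyprice share (APS) for arbitrary entitlements. We improve both. With equal entitlements, every agent can be given $7/17\approx0.412$ of its APS, and hence of its MMS, and such an allocation may be found in polynomial time using value queries. With arbitrary entitlements, a $10/27$-approximate APS allocation always exists, and this factor may be approached in polynomial time.

## 1 Introduction

When indivisible items are divided among $n$ agents, a standard benchmark for each agent is its *maximin share*: the value it could secure by splitting the items into $n$ bundles and keeping the worst one [5]. These shares cannot always be met simultaneously, and a central question is how large a fraction of them can be guaranteed. The answer depends on the valuations. In many applications, an item is worth less to an agent that already has something similar, as with experts whose skills overlap or courses that cover the same material. Such diminishing returns are modeled by *submodular* valuations.

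In this paper, our analysis of submodular valuations resembles an argument that Hummel and Hetland [14] used for additive valuations with conflicting items. They fill bags from several feasible source bundles, and bound two kinds of lost value: what each served agent carries away, and what is left stranded in each source bundle. A similar count applies to submodular valuations, where the stranded items are those made redundant by the agent's own bundle. In its plain form, the count gives $1/3$, because a served agent may carry away twice its target. Hummel and Hetland sharpen their count by controlling who is served first, so that the excess in some bundles does no harm. Our algorithms also control the order of service, postponing an agent's last item until the others can afford to lose it.

**Our contributions.** We show that both of the best known share guarantees for submodular valuations can be exceeded. Specifically, (i) for arbitrary entitlements, a $10/27$-approximate APS allocation exists (Theorem 1); (ii) for equal entitlements, there is an allocation giving each agent $7n/(17n-6)$ of its APS, and thus of its MMS (Theorem 2); and (iii) for equal entitlements, the factor $7/17$ is achievable in polynomial time (Theorem 3). We do not determine the optimal factor, which for MMS is now between $7/17$ and $2/3$.

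**Prior work.** Barman and Krishnamurthy [2] gave the first constant MMS guarantee for submodular valuations, and Ghodsi et al. [11] raised it to $1/3$. Ben Uziahu and Feige [3] obtained $10/27$, which Li and Sun [15] still report as the best bound in November 2026. They also obtained $1/3$ of the APS for arbitrary entitlements, and we know of no improvement on this. For the special case of identical valuations, Boehmer [4] gives a polynomial-time $2/5$-approximation. No general guarantee can exceed $2/3$ [7]. Among neighboring classes, known guarantees include $7/9$ for additive valuations [12], $1/2$ for separable piecewise-linear concave valuations [6] and for hereditary set systems [13], and $5/16$ for XOS valuations [15].

Our methods are closest to those of Ben Uziahu and Feige, who let agents bid in proportion to marginal values in the bidding game of Babaioff et al. [1]. We keep this framework and change the bids. Starting each bundle with one high-valued item, and adding second items in roughly the opposite order, is familiar from additive valuations [10]. Our discount functions are weighting functions of the kind used in scheduling and bin packing [8, 9]. The new elements are the bidding rules, and an analysis in which the weighting function depends on the first item received by the agent under consideration.

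## 2 Preliminaries

**Definition 1.** A *problem instance* is a quadruple $(N,M,V,b)$, where

- $N$ is a set of $n\ge2$ *agents*;
- $M$ is a set of $m\ge1$ *items*;
- $V$ contains a monotone submodular *valuation function* $v_i:2^M\to\mathbb R_{\ge0}$, with $v_i(\emptyset)=0$, for each agent $i$; and
- $b$ gives each agent an *entitlement* $b_i>0$, with $\sum_i b_i=1$.

We write $v_i(g\mid S)=v_i(S\cup\{g\})-v_i(S)$ for the *marginal value* of item $g$. Monotonicity and submodularity mean that marginal values are nonnegative and do not increase as $S$ grows. Algorithms access $V$ through value queries. An *allocation* $A=\langle A_1,\dots,A_n\rangle$ consists of pairwise disjoint bundles. By monotonicity, leftover items may always be handed out arbitrarily. For a vector $\pi$ indexed by items, $\pi(S)$ denotes the sum over $S$.

**Definition 2.** The *maximin share* (MMS) of agent $i$ is
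$$\mu_i=\max_{P}\min_{S\in P}v_i(S),$$
where $P$ ranges over partitions of $M$ into $n$ possibly empty bundles. Its *anyprice share* (APS) [1] is
$$\sigma_i=\min_\pi\max\{v_i(S):\pi(S)\le b_i\},$$
where $\pi$ ranges over nonnegative price vectors with $\pi(M)\le1$.

An allocation is *$\alpha$-approximate MMS* if $v_i(A_i)\ge\alpha\mu_i$ for all $i$, and similarly for APS. Entitlements are *equal* if all $b_i=1/n$. In that case $\mu_i\le\sigma_i$, since every partition contains a bundle of price at most $1/n$.

Both of our algorithms are *picking procedures*, in the following sense. Each agent has a *target* $\tau_i\ge0$, starts with an empty bundle, and is *active* while $v_i(A_i)<\tau_i$. At any moment, $u_i$ denotes the largest value of $v_i(g\mid A_i)$ over unallocated items $g$, or $0$ if there are none. In each move, an active agent with $u_i>0$ *picks*, taking an item that attains this maximum. The procedure ends when no such agent remains, and agents that are still active have *failed*. Ties are broken arbitrarily throughout.

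Note that $u_i$ never increases. Thus, the gains of an agent's successive picks satisfy
$$x_1\ge\dots\ge x_k>0\qquad\text{and}\qquad x_1+\dots+x_{k-1}<\tau_i.\tag{1}$$
For a failed agent $i$ with final bundle $A_i$, we define its *loss* on item $g$ as $h(g)=v_i(g\mid A_i)$.

**Lemma 1.** *Suppose agent $i$ fails in a picking procedure. If $g$ was picked by another agent, then $h(g)$ is at most the value of $u_i$ just before that pick. For all other items, $h(g)=0$. Moreover, if there are nonnegative prices with $\pi(M)\le1$ such that $h(S)\le T$ whenever $\pi(S)\le b_i$, then $\sigma_i<\tau_i+T$.*

*Proof.* The first claim follows from submodularity, and the second from $u_i=0$ at termination. For the third, submodularity gives $v_i(S)\le v_i(A_i)+h(S)<\tau_i+T$ for every affordable $S$. ∎

Our guarantees for one agent will not depend on the targets of the others. This lets us avoid computing the shares, by lowering targets in the manner of Barman and Krishnamurthy [2].

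**Lemma 2.** *Let $0<\alpha\le1$, and suppose a picking procedure has the property that, for all targets, every failed agent has $\tau_i>\alpha\sigma_i$. Then an $\alpha$-approximate APS allocation exists. For $0<\varepsilon<1$, a $(1-\varepsilon)\alpha$-approximate APS allocation may be found using $O(n\varepsilon^{-1}\log(2m/\alpha))$ runs of the procedure.*

*Proof.* With $\tau_i=\alpha\sigma_i$, no agent fails, which proves existence.

For the second claim, let $k=\lceil1/b_i\rceil\ge2$, and let $w_i$ be agent $i$'s $k$th largest value for a single item, or $0$ if $m<k$. Under any prices, one of any $k$ items is affordable, so $\sigma_i\ge w_i$. Now put the price $1/(k-1)>b_i$ on each of its $\min\{m,k-1\}$ best items. Only items worth at most $w_i$ are then affordable, so $\sigma_i\le mw_i$.

Start with $\tau_i=mw_i$. After each run, multiply the targets of the failed agents by $1-\varepsilon$, and stop when nobody fails. We always have $\tau_i\ge(1-\varepsilon)\alpha\sigma_i$. Agent $i$ can fail only while $\tau_i>\alpha w_i$, and thus at most $1+\varepsilon^{-1}\ln(m/\alpha)$ times. ∎

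An agent with target $0$ never picks or fails. All other agents' valuations may be scaled so that their targets equal any convenient constant.

## 3 Diminishing Returns in Theory

Suppose all targets are $1$, and the active agent with the largest $u_i$ always picks. If all items are worth less than $1$, then by (1) each agent causes a failed agent a loss of less than $2$. Taking prices proportional to losses in Lemma 1 gives $\sigma_i<1+2$, which is the familiar factor $1/3$. In this section, we first reduce the term $2$ to $17/10$ for arbitrary entitlements, and then to $10/7$ for equal entitlements. The two parts may be read independently.

### 3.1 Anyprice Shares

An agent that gains little in each pick cannot overshoot its target by much, and so can afford to bid more per unit of value. This is reflected in the nondecreasing function
$$\beta(x)=\begin{cases}x/(1+x)&\text{if }0\le x\le1/2,\\ x/(2-x)&\text{if }1/2<x<2/3,\\ 1/2&\text{if }2/3\le x<1,\\ 1&\text{if }x\ge1.\end{cases}$$

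**Algorithm 1.** Takes a problem instance, scaled so that all positive targets are $1$, and repeats the following steps while some active agent has $u_i>0$.

1. Each active agent with $u_i>0$ bids $b_i\beta(u_i)$.
2. A highest bidder picks.

The next lemma shows that nobody spends more than its entitlement, and that a large loss is expensive to inflict.

**Lemma 3.** *Let $x_1,\dots,x_k$ be nonnegative.*

1. *If $x_1\ge\dots\ge x_k$ and $x_1+\dots+x_{k-1}<1$, then $\sum_\ell\beta(x_\ell)\le1$.*
2. *If $\sum_\ell\beta(x_\ell)<1$, then $\sum_\ell x_\ell\le17/10$.*

*Proof.* The first claim is immediate for $k\le2$, so let $k\ge3$. If $x_1\le1/2$, then
$$\sum_\ell\beta(x_\ell)\le\frac{\sum_\ell x_\ell}{1+x_k}<1.$$
Otherwise, let $r=1-x_1$. Then $x_2+\dots+x_{k-1}<r<1/2$ and $x_k\le x_2<r$, so
$$\sum_\ell\beta(x_\ell)\le\frac{1-r}{1+r}+\frac{r+x_k}{1+x_k}\le\frac{1-r}{1+r}+\frac{2r}{1+r}=1.$$

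For the second claim, all the numbers are less than $1$, and at most one is $2/3$ or more. If there is no such number, then $\beta(x_\ell)\ge2x_\ell/3$ for all $\ell$, and the sum is less than $3/2$. Otherwise, remove that number. It suffices to show that the rest sum to at most $7/10$.

For the remaining numbers, let $z_\ell=\beta(x_\ell)$, so that $\sum_\ell z_\ell<1/2$. We have $x_\ell=z_\ell/(1-z_\ell)$ if $z_\ell\le1/3$, and $x_\ell=2z_\ell/(1+z_\ell)$ otherwise. If all $z_\ell\le1/4$, the sum is at most $(4/3)(1/2)<7/10$.

So let the largest $z_\ell$ be $z>1/4$. The other $z_\ell$ sum to at most $1/2-z$, and the corresponding $x_\ell$ therefore sum to at most $(1-2z)/(1+2z)$. For $z\le1/3$, the total is at most
$$\frac z{1-z}+\frac{1-2z}{1+2z}.$$
This is convex in $z$, and equals $2/3$ at $z=1/4$ and $7/10$ at $z=1/3$. For $1/3<z<1/2$, the total is at most
$$\frac{2z}{1+z}+\frac{1-2z}{1+2z}=\frac7{10}-\frac{(3z-1)(3-2z)}{10(1+z)(1+2z)}\le\frac7{10}.\qquad∎$$

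**Theorem 1.** *Every problem instance has a $10/27$-approximate APS allocation. For $\varepsilon>0$, a $(10/27-\varepsilon)$-approximate APS allocation may be found in time polynomial in the input size and $1/\varepsilon$.*

*Proof.* Suppose agent $i$ fails in Algorithm 1. For an item $g$ picked by another agent, let $p_g$ be the winning bid, and let $p_g=0$ for all other items. By (1) and Lemma 3, the winning bids of agent $j$ sum to at most $b_j$. The prices $\pi_g=p_g/(1-b_i)$ thus sum to at most $1$.

Agent $i$ was active throughout, so $p_g\ge b_i\beta(h(g))$ for all $g$, by Lemma 1. Hence, $\pi(S)\le b_i$ implies $\sum_{g\in S}\beta(h(g))\le1-b_i<1$, and Lemma 3 gives $h(S)\le17/10$. By Lemma 1, $\sigma_i<27/10$. Each run takes $O(nm^2)$ value queries, and the theorem follows from Lemma 2. ∎

### 3.2 Maximin Shares

We now assume equal entitlements. We scale the targets to $7$, and aim to show that a failed agent has $\sigma_i<17$. It is useful to think of each agent as having a budget of $10$, and paying for an item roughly what it gains. This is affordable when gains are at most $3$. The following example shows the difficulty with larger items.

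**Example 1.** Suppose an agent has an additive valuation, and that each of its $n$ MMS bundles consists of two items worth $6.9$ and some small items worth $3.2$ in total. After paying $6.9$ for one large item, it can bid only $3.1$ for another. A different agent could outbid it three times within budget, and so remove a value of $20.7$.

We therefore make sure that no agent gets more than two items while an agent of this kind waits for a second item that would satisfy it. If it does not get one, it is compensated with a higher priority for smaller items. The compensation depends on the value $a\in(3,7)$ of its first item, through a *multiplier* $\lambda(a)$ and a *remaining budget* $B(a)$:
$$\begin{aligned}
B(a)&=\min\Bigl\{\frac{20}3,\,10-a\Bigr\},&\lambda(a)&=\frac{2B(a)}{3(7-a)}&&\text{if }3<a<4,\\
\lambda(a)&=\max\Bigl\{1,\frac a{10-a}\Bigr\},&B(a)&=2(7-a)\lambda(a)&&\text{if }4\le a<7.
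\end{aligned}$$

**Algorithm 2.** Takes a problem instance with equal entitlements, scaled so that all positive targets are $7$.

1. While some active agent has $u_i\ge7$, let it pick.
2. Repeatedly collect the following bids and let a highest bidder pick, until there are no bids.
   - (a) An active agent with an empty bundle and $u_i>3$ bids $u_i$. If it wins, the item is its *seed*. We denote the seed's value by $a_i$, and let $r_i=7-a_i$.
   - (b) An active agent with a seed and $u_i\ge r_i$ bids $10-a_i$.
3. While some active agent has $u_i>0$, let all such agents bid, and let a highest bidder pick. The bid is $u_i$ for an agent without a seed, and $\min\{\lambda(a_i)u_i,\,B(a_i)/2\}$ for an agent with a seed.

All bids in step 2 lie strictly between $3$ and $7$. An agent that wins with a bid of type (b) reaches its target, and we call it *paired*. We call the other agents with seeds *unpaired*. Agents that receive nothing in steps 1 and 2 are *unseeded*. Throughout step 3, an active unseeded agent has $u_j\le3$, and an unpaired agent has $u_j\le a_j$ and $u_j<r_j$. In particular, the cap $B(a_j)/2$ has no effect when $a_j\ge4$.

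We first bound what each agent spends.

**Lemma 4.** *For all $a\in(3,7)$,*
$$B(a)\le\min\Bigl\{\frac{20}3,\;10-a,\;\frac65(9-a)\Bigr\}.\tag{2}$$
*The winning bids of an unpaired agent $j$ in step 3 sum to at most $B(a_j)$. The winning bids of any agent in steps 2 and 3 sum to at most $10$.*

*Proof.* For $a<4$, inequality (2) follows from $10-a\le\frac65(9-a)$. For $a\ge4$, the last of the three terms is the smallest. If $4\le a\le5$, then $B(a)=14-2a\le\frac65(9-a)$. If $a>5$, the inequality follows from
$$6(9-a)(10-a)-10a(7-a)=(4a-23)^2+11>0.$$

Let an unpaired agent $j$ have gains $x_1\ge\dots\ge x_k$ in step 3, so that $x_1+\dots+x_{k-1}<r_j$. If $k\le2$, the cap bounds the sum of its winning bids by $B(a_j)$. If $k\ge3$, then $x_k<r_j/2$, and the sum is at most $\frac32\lambda(a_j)r_j\le B(a_j)$.

Including its seed, an unpaired agent thus spends at most $a_j+B(a_j)\le10$. A paired agent spends exactly $10$, and by (1) an unseeded agent spends less than $7+3$. ∎

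From here until Theorem 2, we fix a failed agent $i$, with losses $h$. If it has a seed, we write $a=a_i$, $r=r_i$ and $\lambda=\lambda(a_i)$. Every item not allocated in step 1 has $h(g)<7$.

**Lemma 5.** *Let $g$ be picked by another agent in step 2 or 3, with winning bid $p$.*

1. *If $i$ is unseeded, then $h(g)\le p$.*
2. *If $i$ has a seed and $g$ is picked in step 2, then $h(g)\le\max\{p,a\}$. If, in addition, $p<\min\{a,10-a\}$, then $h(g)<r$.*
3. *If $i$ has a seed and $g$ is picked in step 3, then $h(g)\le\min\{a,r\}$. If, in addition, $a\ge4$ or $p<B(a)/2$, then $h(g)\le p/\lambda$.*

*Proof.* By Lemma 1, it suffices to bound $u_i$ at the time of the pick.

An unseeded agent bids $u_i$, except in step 2 when $u_i\le3<p$. This gives the first claim.

For the second, if $g$ is picked before $i$'s seed, then $a\le u_i\le p$, and both statements hold. If it is picked afterwards, then $u_i\le a$. If also $p<10-a$, then $i$ cannot have made a bid of type (b), so $u_i<r$.

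In step 3, we have $u_i\le\min\{a,r\}$ and $\min\{\lambda u_i,B(a)/2\}\le p$. Under either additional condition, the latter minimum is $\lambda u_i$. ∎

The loss on another agent's bundle may still exceed $10$. This can only happen if the bundle contains large losses, and large losses cannot be split freely among the sets agent $i$ might buy. We exploit this by discounting them. Define the set $F\subseteq[0,10]$ by Table 1, and let
$$\varphi(x)=\text{the length of }[0,x]\setminus F,\qquad L=\varphi(10).$$

**Table 1.** The discounted intervals, where $q=\max\{a,7/2\}$ and $e=4-a$

| Case | Agent $i$ | $F$ | $L$ |
|---|---|---|---|
| 1 | unseeded, or $4\le a\le5$ | $\emptyset$ | $10$ |
| 2 | $5<a<7$ | $[10-a,\,a]$ | $2(10-a)$ |
| 3 | $3<a\le11/3$ | $[10-2q,\,q]\cup[10-q,\,2q]$ | $3(10-2q)$ |
| 4 | $11/3<a<4$ | $[3-e,\,3+e]\cup[4-2e,\,4-e]\cup[6+e,\,6+2e]\cup[7-e,\,7+e]$ | $10-6e$ |

In each row, the intervals are disjoint, $F$ is symmetric about $5$, and $L>6$. The function $\varphi$ is nondecreasing with slope at most $1$, so $\varphi(x)\le x$. By symmetry,
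$$\varphi(x)+\varphi(10-x)=L.\tag{3}$$

The next two lemmas show that a set with discounted loss below $L$ has a true loss below $10$, and that the bundles of steps 2 and 3 have discounted losses of at most $L$.

**Lemma 6.** *If $x_1,\dots,x_k\in[0,10]$ and $\sum_\ell\varphi(x_\ell)<L$, then $\sum_\ell x_\ell\le\sum_\ell\varphi(x_\ell)+10-L$.*

*Proof.* The discount $x-\varphi(x)$ is the length of $F\cap[0,x]$, and we must show that the discounts sum to at most $10-L$, the length of $F$. This is trivial in Case 1. Otherwise, let $f=\min F$, and call $x_\ell$ *large* if $x_\ell>f$. Only large numbers are discounted, and each has $\varphi(x_\ell)\ge f$.

With at most one large number, the claim is clear. Suppose there are exactly two, $x$ and $x'$. By (3), $\varphi(x')<L-\varphi(x)=\varphi(10-x)$, so $x'<10-x$. The discount of $x'$ is then at most the length of $F\cap[0,10-x]$, which equals that of $F\cap[x,10]$. The claim follows.

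We have $L=2f$ in Case 2, $L=3f$ in Case 3, and $L<4f$ in Case 4. It only remains to consider three large numbers in Case 4. Each of them satisfies
$$\varphi(x_\ell)<L-2f=4-4e=\varphi(4-2e),$$
so $x_\ell<4-2e$, and its discount is at most $2e$. The three discounts sum to at most $6e=10-L$. ∎

**Lemma 7.** *For every agent $j\ne i$ that did not pick in step 1,*
$$D_j:=\sum_{g\in A_j}\varphi(h(g))\le L.$$

*Proof.* We follow the cases of Table 1.

**Case 1** ($i$ is unseeded, or $4\le a\le5$). By Lemma 4, it suffices that each loss is at most the corresponding winning bid $p$. For unseeded $i$, this is the first part of Lemma 5. For $4\le a\le5$, it holds in step 3 because $\lambda=1$. In step 2, either $p\ge a$ and $h(g)\le p$, or $p<a\le10-a$ and $h(g)<r\le3<p$.

**Case 2** ($5<a<7$). Let $d=10-a$. Then $3<d<5$, $r=d-3$, $\lambda=a/d>1$ and $L=2d$. We have $\varphi(x)\le d$ for $x\le a$, and $\varphi(x)=d+x-a$ for $x\ge a$. By Lemma 5, an item picked in step 2 with bid $p$ satisfies
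$$\varphi(h(g))\le\begin{cases}r&\text{if }p<d,\\ d&\text{if }d\le p\le a,\\ d+p-a&\text{if }p>a,\end{cases}$$
while in step 3, $\varphi(h(g))\le p/\lambda$.

If $j$ is unseeded, then $D_j\le10/\lambda=10d/a\le2d$.

If $j$ is paired, its two bids sum to $10$. If both are at most $a$, then $D_j\le2d$. Otherwise, one lies between $a$ and $7$, and the other is below $d$. Then $D_j\le(d+r)+r\le2d$, as $2r=2d-6<d$.

If $j$ is unpaired, its picks in step 3 contribute at most $(10-a_j)/\lambda$, by Lemma 4. Hence,
$$D_j\le\begin{cases}r+7d/a\le d-3+7d/5\le2d&\text{if }a_j<d,\\ d+(10-d)/\lambda=2d&\text{if }d\le a_j\le a,\\ (d+a_j-a)+(10-a_j)=2d&\text{if }a_j>a.\end{cases}$$

**Cases 3 and 4** ($3<a<4$). Let
$$\nu=\min\{a,r\},\qquad q=\max\{a,7/2\},\qquad s=\varphi(\nu),\qquad t=\varphi(q),$$
so that $3<\nu\le q<4$. On $(3,4)$, the multiplier is increasing in $a$, and direct calculation gives the following values.

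| Range of $a$ | $s$ | $t$ | $2s+q$ | Lower bound on $\lambda$ |
|---|---|---|---|---|
| $(3,\,7/2]$ | $3$ | $3$ | $19/2$ | $10/9$ |
| $(7/2,\,11/3]$ | $10-2a$ | $10-2a$ | $20-3a$ | $26/21$ |
| $(11/3,\,4)$ | $3-e$ | $4-4e$ | $10-3e$ | $19/15$ |

In all three ranges,
$$s\le t,\qquad\varphi(7)=s+t,\qquad L=2s+t.\tag{4}$$
We also need the two inequalities
$$\lambda s\ge10/3\tag{5}$$
and
$$B(x)\le\lambda\cdot(2s+q-x)\quad\text{for }3<x<7.\tag{6}$$

In the first and third ranges, (5) follows from $\frac{10}9\cdot3=\frac{10}3$ and $\frac{19}{15}\cdot\frac83>\frac{10}3$. In the second, $\lambda=2(10-a)/(3(7-a))$, and (5) is equivalent to $2a^2-25a+65\ge0$. This expression is decreasing on the range, and equals $2/9$ at $a=11/3$.

For (6), recall from (2) that $B(x)\le\frac65(9-x)$. In the first range, this is at most $\frac{10}9(\frac{19}2-x)$, because $x\ge11/4$. In the other two, $\lambda\ge6/5$ and $2s+q\ge9$.

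Call a bid in step 3 *low* if it is less than $B(a)/2$, and note that $B(a)\ge10-q>6$. By Lemma 5, an item picked with bid $p$ satisfies
$$\varphi(h(g))\le\begin{cases}\varphi(\max\{p,\nu\})&\text{in step 2},\\ s&\text{in step 3},\\ p/\lambda&\text{in step 3, if }p\text{ is low}.\end{cases}\tag{7}$$
There are four possibilities for agent $j$.

*Agent $j$ is unseeded.* Its bids are at most $3$, and thus low. By (5) and (4), $D_j\le10/\lambda\le3s\le L$.

*Agent $j$ is paired.* If both of its bids are at least $\nu$, then $D_j\le\varphi(a_j)+\varphi(10-a_j)=L$, by (3). Otherwise, $D_j\le\varphi(\nu)+\varphi(7)=L$, by (4).

*Agent $j$ is unpaired, with $a_j>q$.* Its bids in step 3 are at most $(10-a_j)/2<(10-q)/2$, and thus low. By Lemma 4 and (6),
$$D_j\le\varphi(a_j)+B(a_j)/\lambda\le(t+a_j-q)+(2s+q-a_j)=L.$$

*Agent $j$ is unpaired, with $a_j\le q$.* Its seed contributes at most $t$, so we must show that its picks in step 3 contribute at most $2s$. This follows from (7) if there are at most two such picks. If all its winning bids in step 3 are low, the contribution is at most $20/(3\lambda)\le2s$, by Lemma 4 and (5).

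We may therefore assume that it has gains $x_1\ge\dots\ge x_k$ in step 3, with $k\ge3$, and that not all its winning bids are low. As its bids never increase, the first is not low, and so $\lambda(a_j)x_1>3$. Both $x_2+\dots+x_{k-1}$ and $x_k\le x_2$ are less than $r_j-x_1$. Since $a_j<4$, its winning bids after the first sum to less than
$$2\lambda(a_j)(r_j-x_1)<\frac43B(a_j)-6\le\frac{26}9<3.$$
These bids are all low, so the corresponding picks contribute less than $3/\lambda<s$, by (5). The first pick contributes at most $s$, which completes the proof. ∎

Combining the lemmas, we can use the discounted losses as prices.

**Theorem 2.** *Every problem instance with equal entitlements has an allocation that is $\alpha$-approximate APS, and hence $\alpha$-approximate MMS, where*
$$\alpha=\frac{7n}{17n-6}>\frac7{17}.$$
*Specifically, for any targets, every agent that fails in Algorithm 2 has $\tau_i>\alpha\sigma_i$.*

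*Proof.* Suppose agent $i$ fails. Let $y_g=L$ for the items picked in step 1, and $y_g=\varphi(h(g))$ for all others. An agent that picks in step 1 receives only one item, so by Lemma 7, $y(A_j)\le L$ for every $j\ne i$. By Lemma 1, $y$ is zero outside these bundles. The prices
$$\pi_g=\frac{y_g}{(n-1)L}$$
thus sum to at most $1$.

Let $\pi(S)\le1/n$. Then $y(S)\le L-L/n$, so $S$ contains no item from step 1. By Lemma 6,
$$h(S)\le y(S)+10-L\le10-\frac Ln\le10-\frac6n.$$
Lemma 1 now gives $\sigma_i<17-6/n=\tau_i/\alpha$. Existence follows from Lemma 2. ∎

The margin above $7/17$ is enough to pay for not knowing the shares.

**Theorem 3.** *For a problem instance with equal entitlements, an allocation that is $7/17$-approximate APS, and hence $7/17$-approximate MMS, may be found deterministically in polynomial time using value queries.*

*Proof.* Apply Lemma 2 to Algorithm 2, with $\alpha$ from Theorem 2 and $\varepsilon=6/(17n)$. Then $(1-\varepsilon)\alpha=7/17$. There are $O(n^2\log(2m))$ runs. Each consists of at most $m$ picks, and each pick takes $O(nm)$ value queries and arithmetic operations. ∎

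When all agents have the same valuation, the MMS is the optimal value of the max-min allocation problem. Theorem 3 therefore also improves on the factor $2/5$ of Boehmer [4].

**Corollary 1.** *Max-min allocation with identical monotone submodular valuations has a deterministic polynomial-time $7/17$-approximation using value queries.*

## 4 Discussion

We have shown that $10/27$ is not the limit for maximin shares under submodular valuations, and that $1/3$ is not the limit for anyprice shares with arbitrary entitlements. Both results use submodularity only through the decrease of marginal values and the estimate in Lemma 1. The improvement comes from the order in which agents pick.

A gap remains between our MMS guarantee of $7/17$ and the upper bound of $2/3$, and it is open whether $1/2$ can always be achieved. One source of slack is that Lemma 1 treats an agent's own bundle as a possible substitute for part of every set it could buy. An agent that considered which items are becoming scarce, rather than only their current marginal values, might do better. Another is that Algorithm 2 gives special treatment only to an agent's first item. Treating later items in a similar way might improve the factor, at the cost of more discount functions.

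Step 2 of Algorithm 2 relies on all agents having the same budget, and it has no evident counterpart for unequal entitlements. It would be interesting to know whether the best APS guarantees for equal and arbitrary entitlements actually differ.
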